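\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\qs}{\mathbb{Q}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\bu}{\bar u}
\newcommand{\la}{\lambda}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[The character of the $m$-Tamari representation]
{A short proof of the character formula\\ for $m$-Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetric group $\Sn_n$ acts on the labelled intervals of the $m$-Tamari lattice of size $n$. Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle proved a product formula for the character of this action. It shows in particular that there are $(m+1)^n(mn+1)^{n-2}$ labelled intervals.

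We give a short, self-contained proof of their theorem, and of its refinement by the number of contacts. We obtain their functional equation directly from the covering relation. We then check their parametric solution for all $m$ at once, by observing that the equation only says that a certain series is a root of its own characteristic polynomial. This removes the differential equation and the iterated extraction of positive parts on which the original proof relies. It also gives a product formula for the series that records the first ascent.
\end{abstract}

\maketitle

\section{Introduction and main result}

Fix an integer $m\ge1$. We view a word on the letters $\sN$ and $\sE$ as a path of north and east steps, and we agree that $\sN$ raises the \emph{height} by $m$ while $\sE$ lowers it by $1$. An \emph{$m$-ballot path} (or ballot path) is a path that goes from height $0$ to height $0$ without visiting a negative height. Its \emph{size} $|P|$ is its number of north steps. It is \emph{prime} if it is non-empty and only its two endpoints have height $0$.

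\begin{Definition}\label{def:order}
A \emph{move} replaces a factor $S\sE$ of a word, where $S$ is a prime ballot path, by $\sE S$. We write $P\le Q$ if $P$ can be reached from $Q$ by a (possibly empty) sequence of moves. The ballot paths of size $n$, ordered by $\le$, form the \emph{$m$-Tamari lattice} of size $n$.
\end{Definition}

This is the usual covering relation~\cite{BPR,BFP,BCP} read downwards, because the shortest ballot factor that starts with a given north step is the only prime factor that starts with it. We will not use the lattice property.

An \emph{ascent} of a path is a maximal run of north steps. An \emph{interval} is a pair $[P,Q]$ of ballot paths with $P\le Q$. To \emph{label} an interval of size $n$ is to distribute the numbers $1,\dots,n$ among the ascents of $Q$, an ascent of length $a$ receiving a set of $a$ numbers. The group $\Sn_n$ permutes the labels, and hence the labelled intervals. Let $\chi_m$ be the character of this permutation representation, so that $\chi_m(\sigma)$ is the number of labelled intervals fixed by $\sigma$. The following formula was conjectured by Bergeron and Pr\'eville-Ratelle~\cite{BPR}, in their study of trivariate diagonal harmonics, and proved by Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle.

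\begin{Theorem}[\cite{BCP}]\label{thm:char}
If $\sigma\in\Sn_n$ has cycle type $(\la_1,\dots,\la_\ell)$, then
$$
\chi_m(\sigma)=(mn+1)^{\ell-2}\prod_{i=1}^{\ell}\binom{(m+1)\la_i}{\la_i}.
$$
In particular, there are $(m+1)^n(mn+1)^{n-2}$ labelled intervals of size $n$.
\end{Theorem}

The purpose of this paper is to give a short proof of this theorem. Apart from classical tools (the exponential formula, the fundamental theorem on symmetric polynomials, Rouch\'e's theorem and Lagrange inversion), everything is proved from Definition~\ref{def:order}.

\medskip

Let us recall what is known. \emph{Unlabelled} intervals were counted by Chapoton~\cite{Chapoton} for $m=1$, and by Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle~\cite{BFP} in general. Bijective proofs exist for $m=1$~\cite{BB,FFN}. Recently, Burcroff, Lee and Mou~\cite{BLM} encoded unlabelled intervals by plane trees, and described a simpler way to count them, based on a quadratic equation. These results do not give the character $\chi_m$, which depends on the lengths of all the ascents of $Q$.

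The only proof of Theorem~\ref{thm:char} that we know is the one of~\cite{BCP}, which extends the computation of the dimension in~\cite{BCP0}. It starts from a functional equation, and from a guessed parametric expression of its solution. To check the guess, the authors introduce an extra variable $y$ and a differential equation in $y$. They make this equation homogeneous by Lagrange interpolation over $m+1$ conjugate roots. They then prove, by a long descending induction on symmetric functions of subsets of these roots, that the unknown series can be recovered from its symmetrized version. The same method was later applied to constellations~\cite{Fang}.

We keep the functional equation and the parametrization of~\cite{BCP}, but none of these three steps. In the new variables, the operator of the equation acts as a multiplication, up to terms that lie in an explicit module $\cM$. Modulo $\cM$, the equation to be checked says that a series $b$ is a root of its characteristic polynomial. Finally, a comparison of pole orders turns this congruence into an equality. We also shorten the derivation of the equation, which no longer uses the embedding in the ordinary Tamari lattice or the decomposition results of~\cite{BFP}.

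Section~\ref{sec:frob} states a refinement of Theorem~\ref{thm:char}. The functional equation is established in Section~\ref{sec:eq} and solved in Section~\ref{sec:sol}, where the proof of Theorem~\ref{thm:char} ends in Section~\ref{sec:numbers}. Section~\ref{sec:final} compares the ingredients of the two proofs.

\section{The refined Frobenius series}\label{sec:frob}

\subsection{Notation}
Our notation follows~\cite{BCP}. All series have coefficients in the ring $R=\qs[y,p_1,p_2,\dots]$. For a partition $\la\vdash n$ with $\ell(\la)$ parts, we set $p_\la=p_{\la_1}p_{\la_2}\cdots$, and we denote by $n!/z_\la$ the number of permutations of cycle type $\la$. The cycle type of $\sigma$ is $\la(\sigma)$. Let
\begin{equation}\label{eq:h}
\tilde h_k=\frac1{k!}\sum_{\sigma\in\Sn_k}y^{\ell(\la(\sigma))}p_{\la(\sigma)}
=\sum_{\la\vdash k}y^{\ell(\la)}\frac{p_\la}{z_\la},
\end{equation}
and let $h_k$ be the value of $\tilde h_k$ at $y=1$. The exponential formula reads
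\begin{equation}\label{eq:exp}
\sum_{k\ge0}\tilde h_kw^k=\exp\Big(y\sum_{k\ge1}\frac{p_k}{k}w^k\Big).
\end{equation}

Let $z$ and $u$ be indeterminates, and write $\bu=1/u$. We set
$$
v=(1+u)^{m+1}\bu^{m},\qquad V=\sum_{k\ge1}\frac{p_k}{k}z^kv^k .
$$
Let $L$ be the constant term of $V$ in $u$, and let $K\equiv K(u)$ collect the positive powers of $u$ in $V$:
$$
L=\sum_{k\ge1}\frac{p_k}{k}z^k\binom{(m+1)k}{k},\qquad
K(u)=\sum_{k\ge1}\frac{p_k}{k}z^k\sum_{i=1}^k\binom{(m+1)k}{k-i}u^i .
$$

\subsection{The refined theorem}
A \emph{contact} of a path is a vertex at height $0$, and $c(P)$ is the number of contacts of $P$. A permutation $\sigma$ fixes a labelled interval $I=[P,Q]$ when each of its cycles lies in the label set of one ascent of $Q$. In this case, let $a_\sigma(Q)$ be the number of cycles that lie in the first ascent. The \emph{refined Frobenius series} is
$$
F(x,y)=\sum_{I=[P,Q]\ \mathrm{labelled}}\frac{t^{|Q|}}{|Q|!}\,x^{c(P)}
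\sum_{\sigma\ \mathrm{fixing}\ I}y^{a_\sigma(Q)}p_{\la(\sigma)}\ \in R[x][[t]].
$$
Since $\chi_m(\sigma)$ depends only on the cycle type $\la$ of $\sigma$, we may denote it by $\chi_m(\la)$, and
\begin{equation}\label{eq:F11}
F(1,1)=\sum_{n\ge0}t^n\sum_{\la\vdash n}\chi_m(\la)\frac{p_\la}{z_\la}.
\end{equation}
We will derive Theorem~\ref{thm:char} from the following statement.

\begin{Theorem}[\cite{BCP}]\label{thm:main}
Under the change of variables
\begin{equation}\label{eq:param}
t=ze^{-mL},\qquad x=(1+u)e^{-mK(u)},
\end{equation}
we have
$$
F(x,1)=(1+\bu)\,e^{K(u)+L}\left((1+u)e^{-mK(u)}-1\right).
$$
\end{Theorem}

The complete series $F(x,y)$ is determined in Section~\ref{sec:complete}.

\section{A functional equation}\label{sec:eq}

For $f\in R[x][[t]]$, let $\Delta f=(f(x)-f(1))/(x-1)$. For $G\in R[x][[t]]$, the operator $G\Delta$ applies $\Delta$ and then multiplies by $G$. We define
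$$
\Theta_G=tx\,(G\Delta)^m .
$$

\begin{Proposition}\label{prop:eq}
The series $F\equiv F(x,1)$ is the only element of $R[x][[t]]$ such that
\begin{equation}\label{eq:func}
F=\sum_{k\ge0}h_k\,\Theta_F^{\,k}(x).
\end{equation}
Moreover, $F(x,y)=\sum_{k\ge0}\tilde h_k\,\Theta_F^{\,k}(x)$.
\end{Proposition}

This is the equation of~\cite[Sec.~3]{BCP}. The recursion behind it goes back to~\cite{Chapoton,BFP}, and Ch\^atel and Pons~\cite{CP} showed that it holds for each upper path separately. We prove it in this last form, working directly with moves.

\subsection{The paths below a given path}
For $r\ge0$, an \emph{$r$-tail} is a word which, when started at height $r$, ends at height $0$ and never visits a negative height. Thus $0$-tails are ballot paths. Consider a factor $S\sE$ of an $r$-tail, with $S$ prime. It ends at a non-negative height, so:
\begin{itemize}
\item[$(*)$] no vertex of the factor $S\sE$, except perhaps the last one, is a contact.
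\end{itemize}
In particular, a move turns an $r$-tail into an $r$-tail. For an $r$-tail $W$, let
$$
B_W=\sum_{P\le W}x^{c(P)}.
$$
The empty path has $B_\varnothing=x$.

\begin{Lemma}\label{lem:B}
{\rm(i)} If $W$ is an $m$-tail, then $B_{\sN W}=xB_W$.

{\rm(ii)} If $W$ is an $r$-tail and $Q$ is a ballot path, then the $(r+1)$-tail $W\sE Q$ satisfies $B_{W\sE Q}=B_Q\,\Delta B_W$.
\end{Lemma}

\begin{proof}
(i) By $(*)$, no move involves the first step of a ballot path. So the paths below $\sN W$ are the paths $\sN P$ with $P\le W$, and $c(\sN P)=1+c(P)$.

(ii) Let $\cD$ be the set of words
$$
P=P_1\,\sE\,P_2\,P_3,\qquad\text{where } P_1P_2\le W,\quad P_3\le Q,\quad P_2\text{ is a ballot path}.
$$
The last condition means that the $r$-tail $P_1P_2$ is cut at one of its contacts. Hence $P$ is an $(r+1)$-tail, and the displayed step $\sE$ ends at its first contact. We claim that $\cD=\{P:P\le W\sE Q\}$.

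Let $P\in\cD$. Moves inside $W$ and $Q$ lead from $W\sE Q$ to $P_1P_2\sE P_3$. Moving $\sE$ to the left across the prime factors of $P_2$ then leads to $P$.

Conversely, $\cD$ contains $W\sE Q$, so it suffices to show that $\cD$ is closed under moves. Both ends of $P_2$ are contacts of $P$. By $(*)$, a factor $S\sE$ of $P$ therefore lies within $P_1\sE$, within $P_2$, or within $P_3$. If it lies within one of the $P_i$, then the move lowers $P_1P_2$ or $P_3$, and $P_2$ remains a ballot path. Otherwise $P_1=P_1'S$, and the move produces $P_1'\,\sE\,(SP_2)\,P_3$. In all cases the new word is in $\cD$, which proves the claim.

A word $P\in\cD$ determines $P_1$ (by its first contact) and $P_3$ (which has the length of $Q$), and $c(P)=c(P_2)-1+c(P_3)$. When $P'=P_1P_2$ is fixed and the cut varies, $c(P_2)$ takes each of the values $1,\dots,c(P')$ once. Hence
$$
B_{W\sE Q}=B_Q\sum_{P'\le W}\big(1+x+\dots+x^{c(P')-1}\big)=B_Q\,\Delta B_W. \qedhere
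$$
\end{proof}

\subsection{From paths to the functional equation}

\begin{proof}[Proof of Proposition~\ref{prop:eq}]
Let $Q$ be a ballot path of size $n$, with ascents of lengths $a_1,a_2,\dots$ (we take $a_1=0$ if $Q$ is empty). An interval $[P,Q]$ has $n!/(a_1!\,a_2!\cdots)$ labellings, and the stabilizer of each of them is the product of the symmetric groups of its label sets. By~\eqref{eq:h}, these labellings contribute $t^nx^{c(P)}\tilde h_{a_1}h_{a_2}h_{a_3}\cdots$ to $F(x,y)$. Therefore
\begin{equation}\label{eq:Fk}
F(x,y)=\sum_{k\ge0}\tilde h_kF_k,\qquad\text{where}\quad
F_k=\sum_{Q\,:\,a_1=k}t^{|Q|}\,h_{a_2}h_{a_3}\cdots B_Q .
\end{equation}

Clearly $F_0=x$. A non-empty ballot path factors uniquely as $Q=\sN Q_0\,\sE Q_1\cdots\sE Q_m$, where the $Q_i$ are ballot paths. Lemma~\ref{lem:B} gives
$$
B_Q=x\,(B_{Q_m}\Delta)\cdots(B_{Q_1}\Delta)\,B_{Q_0}.
$$
The first ascent of $Q$ is one step longer than that of $Q_0$. Its other ascents are the other ascents of $Q_0$, and all the ascents of $Q_1,\dots,Q_m$. Summing over the $Q_i$ gives $F_k=\Theta_F(F_{k-1})$ for $k\ge1$. Hence $F_k=\Theta_F^{\,k}(x)$, and both equations follow from~\eqref{eq:Fk}.

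Since $\Theta_F$ contains a factor $t$, the coefficient of $t^n$ on the right-hand side of~\eqref{eq:func} involves only the coefficients of $t^0,\dots,t^{n-1}$ in $F$. This proves uniqueness.
\end{proof}

\section{Solution of the functional equation}\label{sec:sol}

\subsection{Principle of the proof}\label{sec:principle}
We work in the integral domain $R[u,\bu][[z]]$, and use its two subrings
$$
\cP=R[u][[z]],\qquad \cV=R[v][[z]].
$$
The substitution~\eqref{eq:param} sends $t^nx^i$ to $z^n(1+u)^i+O(z^{n+1})$. It is thus an isomorphism from $R[x][[t]]$ onto $\cP$, and we identify these two rings. Since $K(0)=0$, setting $x=1$ amounts to setting $u=0$. Define
$$
b\equiv b(u)=(1+\bu)\,e^{K(u)+L},\qquad G=b\,(x-1).
$$
Then $G\in\cP$, because $x-1$ is a multiple of $u$. Theorem~\ref{thm:main} states that $F=G$, so we have to show that $G$ satisfies~\eqref{eq:func}.

The definitions give at once
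\begin{equation}\label{eq:xb}
xb^m=ve^{mL},\qquad\text{that is,}\qquad txb^m=zv .
\end{equation}
For $f\in\cP$, we have $G\Delta f=b\,(f-f|_{u=0})$. Iterating this $m$ times and using~\eqref{eq:xb}, we obtain
\begin{equation}\label{eq:theta}
\Theta_G(f)=zv\,f-t\sum_{j=1}^m c_j\,xb^j,
\qquad\text{where } c_j=\big((G\Delta)^{m-j}f\big)\big|_{u=0}\in R[[z]].
\end{equation}
This suggests computing modulo the $\cV$-module
$$
\cM=xb\,\cV+xb^2\,\cV+\dots+xb^m\,\cV ,
$$
and nothing is lost by doing so.

\begin{Lemma}\label{lem:poles}
We have $\cM\cap\cP=\{0\}$.
\end{Lemma}

\begin{proof}
Let $f=\sum_{j=1}^m xb^jC_j$, where the $C_j\in\cV$ are not all zero, and let $z^r$ be the least power of $z$ that occurs in one of the $C_j$. At $z=0$ we have $x=1+u$ and $b=1+\bu$. So $[z^r]f$ is a non-trivial $R$-linear combination of the Laurent polynomials
$$
(1+u)(1+\bu)^jv^i,\qquad 1\le j\le m,\quad i\ge0 .
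$$
Their poles at $u=0$ have orders $mi+j$, which are positive and pairwise distinct. Hence $[z^r]f$ has a pole at $u=0$, and $f\notin\cP$.
\end{proof}

The heart of the proof is the following congruence, which we establish in Section~\ref{sec:charpoly}.

\begin{Proposition}\label{prop:key}
We have $G\equiv xe^{V}\pmod{\cM}$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:theta}, if $f\in z^k\cP$, then $\Theta_G(f)\in z^{k+1}\cP$ and $\Theta_G(f)-zvf\in z^{k+1}\cM$. By induction on $k$,
\begin{equation}\label{eq:iter}
\Theta_G^{\,k}(x)-x\,(zv)^k\in z^k\cM .
\end{equation}
Multiply by $h_k$ and sum over $k$. Using~\eqref{eq:exp} and Proposition~\ref{prop:key}, we get
$$
\sum_{k\ge0}h_k\,\Theta_G^{\,k}(x)\equiv xe^V\equiv G\pmod{\cM}.
$$
The first and last members belong to $\cP$, so they are equal by Lemma~\ref{lem:poles}. Thus $G$ satisfies~\eqref{eq:func}, and $G=F$ by Proposition~\ref{prop:eq}.
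\end{proof}

\subsection{The characteristic polynomial of $b$}\label{sec:charpoly}
Let $u_0=u,u_1,\dots,u_m$ be the roots of the monic polynomial
$$
(1+U)^{m+1}-vU^m
$$
in an algebraic closure of $\qs(u)$. Evaluating this polynomial at $U=0$ and at $U=-1$ gives
\begin{equation}\label{eq:prod}
\prod_{i=0}^m u_i=(-1)^{m+1},\qquad \prod_{i=0}^m(1+u_i)=v .
\end{equation}
The elementary symmetric functions of the $u_i$ are polynomials in $v$, and the last one is $\pm1$. Hence \emph{every symmetric Laurent polynomial in $u_0,\dots,u_m$ is a polynomial in $v$}. The resulting identity remains true when $v$ is a complex number and the $u_i$ are the corresponding complex roots. In particular, the value of this polynomial at $v=0$ is obtained by setting all the $u_i$ equal to $-1$.

\begin{Lemma}\label{lem:trace}
We have $L+\sum_{i=0}^mK(u_i)=V$.
\end{Lemma}

\begin{proof}
For $k\ge1$, write $v^k=\kappa(u)+\gamma+\nu(\bu)$, where $\gamma$ is a constant, and $\kappa$ and $\nu$ are polynomials without constant term. We have to prove that
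$$
v^k-\gamma-\sum_{i=0}^m\kappa(u_i)=\nu(\bu)-\sum_{i=1}^m\kappa(u_i)
$$
is zero. The left-hand side is a polynomial in $v$. Let $u$ be real and tend to $+\infty$, so that $v\to+\infty$. Then $U^m-(1+U)^{m+1}/v$ tends to $U^m$ uniformly on compact sets, so $m$ of its roots tend to $0$ by Rouch\'e's theorem. These roots must be $u_1,\dots,u_m$. Hence the right-hand side tends to $0$, and a polynomial that tends to $0$ at infinity is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Consider the polynomial $\prod_{i=0}^m(Y-b(u_i))$. Its coefficients are symmetric in the $u_i$, so they belong to $\cV$. Since $b(-1)=0$, it reduces to $Y^{m+1}$ at $v=0$, so all its coefficients but the leading one are multiples of $v$. By~\eqref{eq:prod} and Lemma~\ref{lem:trace}, its constant term is
$$
(-1)^{m+1}\prod_{i=0}^m\frac{1+u_i}{u_i}\,e^{K(u_i)+L}=v\,e^{V+mL}.
$$
As $b=b(u_0)$ is one of its roots, there exist $C_1,\dots,C_m\in\cV$ such that
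\begin{equation}\label{eq:CH}
b^{m+1}+v\sum_{j=1}^mC_j\,b^j+v\,e^{V+mL}=0 .
\end{equation}
Multiply this by $x$, and divide by $ve^{mL}=xb^m$. This gives
$$
b+xe^V=-e^{-mL}\sum_{j=1}^mC_j\,xb^j\in\cM .
$$
Since $xb\in\cM$, we conclude that $G-xe^V=xb-(b+xe^V)\in\cM$.
\end{proof}

\subsection{Extracting the character}\label{sec:numbers}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Setting $u=0$ in Theorem~\ref{thm:main} gives
$$
F(1,1)=e^L(1-mJ),\qquad\text{where}\quad
J=[u]K(u)=\sum_{k\ge1}\frac{p_k}{k}z^k\binom{(m+1)k}{k-1}.
$$
Let $\theta=z\frac{d}{dz}$. Since $(mk+1)\binom{(m+1)k}{k-1}=k\binom{(m+1)k}{k}$, we have $J+m\theta J=\theta L$.

Fix $n$, and let $q=mn+1$. The Lagrange inversion formula~\cite{Gessel} states that if $t=z/\varphi(z)$ with $\varphi(0)=1$, then $[t^n]f(z)=[z^n]\,f\,(1-\theta\varphi/\varphi)\,\varphi^n$ for every series $f$. With $\varphi=e^{mL}$, it gives
$$
[t^n]F(1,1)=[z^n]\,(1-mJ)(1-m\theta L)\,e^{qL}.
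$$
For every series $f(z)$, the identity $[z^n]\theta(fe^{qL})=n[z^n]fe^{qL}$ can be rearranged as
$$
[z^n]\,f\,(1-m\theta L)\,e^{qL}=\frac1q\,[z^n]\,(f+m\theta f)\,e^{qL}.
$$
We apply this first to $f=1-mJ$, for which $f+m\theta f=1-m\theta L$, and then to $f=1$. We obtain
\begin{equation}\label{eq:coeff}
[t^n]F(1,1)=\frac1{q^2}\,[z^n]\,e^{qL}
=\sum_{\la\vdash n}\frac{p_\la}{z_\la}\,q^{\ell(\la)-2}\prod_{i}\binom{(m+1)\la_i}{\la_i},
\end{equation}
where the last step is~\eqref{eq:exp} with $y$ replaced by $q$ and $p_k$ by $\binom{(m+1)k}{k}p_k$. Comparing with~\eqref{eq:F11} proves the theorem.
\end{proof}

\subsection{The complete series}\label{sec:complete}
The variable $y$ has played no role so far, but it can be restored at little cost. By~\eqref{eq:Fk}, it suffices to find the series $F_k$. We do so by the kernel method, in the form used for directed lattice paths~\cite{BF}.

Let $s$ be a new indeterminate and $\zeta$ a primitive $m$th root of unity. The equation $U^m=sz(1+U)^{m+1}$ has $m$ solutions $U_i=\zeta^i(sz)^{1/m}+\cdots$, for $1\le i\le m$, that are power series in $(sz)^{1/m}$.

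\begin{Theorem}\label{thm:complete}
Under the change of variables~\eqref{eq:param},
$$
\sum_{k\ge0}F_k\,s^k=\frac{x}{1-szv}\prod_{i=1}^m\left(1-\frac{b(u)}{b(U_i)}\right),
$$
and $F(x,y)$ is obtained from this series by replacing each $s^k$ by $\tilde h_k$. Equivalently, $F(x,y)$ is the only element of $\cP$ that is congruent to $xe^{yV}$ modulo $\cM$.
\end{Theorem}

\begin{proof}
We now know that $F_k=\Theta_G^{\,k}(x)$. Apply~\eqref{eq:theta} to $f=F_k$, multiply by $s^{k+1}$ and sum over $k$. This gives
$$
(1-szv)\sum_{k\ge0}F_k\,s^k=x\,\Pi(b),
$$
where $\Pi$ is a polynomial of degree at most $m$, with coefficients in $R[s][[z]]$ and constant term $1$. After multiplication by $u^m$, both sides lie in $R[s,u][[z]]$, so we may substitute $U_i$ for $u$. The left-hand side then vanishes and $x$ does not, so $\Pi(b(U_i))=0$. The $m$ series $b(U_i)$ are distinct, since their leading terms in $z$ are $\zeta^{-i}(sz)^{-1/m}$. Hence $\Pi(Y)=\prod_i(1-Y/b(U_i))$.

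The last statement follows from~\eqref{eq:Fk}, \eqref{eq:iter}, \eqref{eq:exp} and Lemma~\ref{lem:poles}.
\end{proof}

This product formula takes the place of the recursive description of $F(x,y)$ in~\cite[Sec.~5.5]{BCP}.

\medskip
\noindent{\bf Example.}
When $m=1$, we have $xb=ve^L$, so that $F(x,y)-xe^{yV}$ belongs to $\cV$ and is invariant under $u\mapsto\bu$. Since $x$ divides $F(x,y)$, we can write $F(x,y)=(1+u)\phi(u)$ with $\phi\in\cP$. The invariance then reads
$$
\phi(u)-\bu\,\phi(\bu)=e^{yV-K(u)}-\bu\,e^{yV-K(\bu)}.
$$
Keeping only the non-negative powers of $u$, we recover the expression stated in~\cite[Sec.~2.2]{BCP}:
$$
F(x,y)=(1+u)\,[u^{\ge}]\left(e^{yV-K(u)}-\bu\,e^{yV-K(\bu)}\right).
$$

\section{Final comments}\label{sec:final}

\subsection{Comparison with the original proof}
Besides the functional equation and the parametrization, two ingredients of Section~\ref{sec:sol} come from~\cite{BCP}, although we have reproved them. The congruence~\eqref{eq:iter} is a form of the lemma on iterated operators in~\cite[Sec.~5.1]{BCP}. Lemma~\ref{lem:trace}, and the resulting product over the roots $u_i$, appear in~\cite[Sec.~5.3]{BCP}, where they serve to evaluate an interpolation sum.

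The new point is to read this product as the constant term of the characteristic polynomial~\eqref{eq:CH}. The other coefficients of that polynomial never have to be computed, because they only contribute to $\cM$. Consequently the equation is never symmetrized, and the reconstruction argument of~\cite[Sec.~5.2]{BCP} gives way to Lemma~\ref{lem:poles}.

\subsection{A bijective proof?}
Like the original one, our proof verifies the parametrization~\eqref{eq:param} rather than deriving it, and it is not bijective. The two factors $1/(mn+1)$ in~\eqref{eq:coeff} come from two uses of the same identity. It would be interesting to see them as two applications of a cycle lemma, perhaps on the trees of~\cite{BLM}.

\end{document}
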